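\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Continued fractions and Hankel determinants beyond hyperelliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cD}{{\cal D}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\maketitle

\begin{abstract}
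\noindent
Work of van der Poorten and Hone shows that the continued fraction of a hyperelliptic function is generated by a finite-dimensional integrable map, and that in low genus its Hankel determinants satisfy Somos recurrences. We determine how far this extends to other curves. For any algebraic function, and more generally any function with finitely many algebraic branch points, we prove that the Hankel determinants of the Taylor series at a generic point satisfy a polynomial recurrence if and only if the function satisfies a Riccati equation with rational coefficients. This is a converse to a theorem of Laguerre and Magnus. In particular, every cubic function has such a recurrence, while a function of degree $d\geq4$ with Galois group $S_d$ has none, of any order. We also prove that a recurrence of Somos type at a generic point forces the function to be quadratic. \\ \\
{\bf Keywords: J-fraction, Hankel determinant, Riccati equation, Somos sequence, Toda lattice.}
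\end{abstract}

\section{Introduction}

One branch of the elliptic curve $\eta-\eta^2=x-x^3$ has the expansion
$$\eta/x-1=x+x^2+3x^3+8x^4+23x^5+\cdots,$$
and the Hankel determinants of the coefficients $1,1,3,8,23,\ldots$ are $1,2,3,7,23,59,314,\ldots$. Somos conjectured, and Xin proved \cite{xin}, that these numbers obey $\Delta_{n+4}\Delta_n=\Delta_{n+3}\Delta_{n+1}+\Delta_{n+2}^2$. This is an instance of a Somos recurrence
\begin{equation}\label{somos}
\sum_{j=0}^{\lfloor k/2\rfloor}\alpha_j\,\Delta_{n+j}\Delta_{n+k-j}=0,
\end{equation}
in which the $\alpha_j$ are independent of $n$ and not all zero.

The reason for such a recurrence is that the complete quotients in the continued fraction of a square root depend on a bounded number of parameters \cite{vdp,vdp2}. Hone \cite{hone} showed that, on a hyperelliptic curve of any genus, these parameters evolve by an integrable symplectic map which is solved by Hankel determinants. He obtained relations (\ref{somos}) in genus one and two, and conjectured them in every genus. Chang and Liu \cite{cl} have since given a uniform treatment of positive and negative indices.

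All of this concerns quadratic extensions of $\C(x)$, so it is natural to ask which other algebraic functions have a continued fraction governed by finite-dimensional dynamics. We take the question in a very wide sense, and say that a sequence $(\Delta_n)$ satisfies an \emph{algebraic recurrence} if
\begin{equation}\label{algrec}
P(n,\Delta_n,\Delta_{n+1},\ldots,\Delta_{n+r})=0\qquad\text{for all large }n,
\end{equation}
for some $r$ and some non-zero polynomial $P$. Nothing is assumed about the order, the degree or the integrability of (\ref{algrec}). If the coefficients of a J-fraction are produced by iterating a rational map in finite dimensions, then its Hankel determinants satisfy such a relation.

One source of recurrences is classical. Laguerre \cite{lag} found them for solutions of first order linear differential equations, and Magnus \cite{mag84} extended his method to the Riccati equation
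\begin{equation}\label{ric}
f'=r_0+r_1f+r_2f^2,\qquad r_0,r_1,r_2\in\C(x).
\end{equation}
The resulting Laguerre--Freud equations include many discrete Painlev\'e equations. Every cubic function satisfies (\ref{ric}), a fact used by Badziahin \cite{bad} to expand several cubic series in closed form; the Riccati case is also exceptional in Diophantine approximation \cite{osg}. Magnus explains in \cite[\S3]{mag95} why Laguerre's method needs a functional equation of roughly this shape, but that does not rule out recurrences with some other origin. Leading order asymptotics give no evident obstruction, since for algebraic functions of any degree, with branch points in general position, they are described by a hyperelliptic curve \cite{ay}. A converse in terms of linear differential equations for the orthogonal polynomials has been conjectured (see \cite{kdr}), but we know of no earlier result that excludes (\ref{algrec}) for any algebraic function.

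We say that $f$ has \emph{finitely many algebraic branch points} if it is meromorphic on a connected Galois covering of the Riemann sphere, of finite or infinite degree, that is branched over finitely many points with finite ramification indices. This includes all algebraic functions, abelian integrals without residues, and rational expressions in the solutions of a Fuchsian equation with finite local monodromy. At a regular point $t$ of a branch of $f$, put $\Delta_0=1$ and
\begin{equation}\label{hank}
\Delta_n(t)=\det\left(\frac{f^{(i+j+1)}(t)}{(i+j+1)!}\right)_{i,j=0,\ldots,n-1}.
\end{equation}
A statement holds for \emph{generic} $t$ if it holds with at most countably many exceptions.

\begin{thm}\label{main}
Let $f$ be a non-rational function with finitely many algebraic branch points.
\begin{itemize}
\item[(i)] If $f$ satisfies an equation (\ref{ric}), then for generic $t$ the sequence $(\Delta_n(t))$ satisfies an algebraic recurrence.
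\item[(ii)] Otherwise, for generic $t$ it satisfies no algebraic recurrence.
\end{itemize}
\end{thm}

Part (i) is the theorem of Laguerre and Magnus, and the new assertion is (ii). Our second result shows that the Somos phenomenon belongs to quadratic functions alone.

\begin{thm}\label{sthm}
Let $f$ be as in Theorem \ref{main}. If for uncountably many $t$ the sequence $(\Delta_n(t))$ satisfies a Somos recurrence for all large $n$, then $f$ is quadratic over $\C(x)$.
\end{thm}

For algebraic functions, the dividing line comes between degrees three and four.

\begin{cor}\label{cor}
Let $f$ be algebraic of degree $d\geq2$, and let $t$ be generic. If $d\leq3$, then $(\Delta_n(t))$ satisfies an algebraic recurrence. It satisfies none if $d\geq4$ and the Galois group is $S_d$, or if the Galois group is not isomorphic to a subgroup of $PGL_2(\C)$. When $f$ is defined over $\bar\Q$, these statements hold at every transcendental $t$.
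\end{cor}

We do not determine the countable exceptional set in Theorem \ref{main}(ii), so the problem at a prescribed algebraic point remains open.

The proof exploits the dependence on $t$. After some preliminaries in section \ref{cfs}, we show in section \ref{lax} that the coefficients of the J-fraction satisfy a non-isospectral Toda lattice. This lattice has a singularity near $n=0$, beyond which a solution continues as the J-fraction of a second function $g$. In section \ref{branch} we interpolate to complex $n$ near a branch point, and find that this selects for $g$ the harmonic conjugate of $f$ with respect to its two neighbouring branches. Section \ref{fin} shows that, if there is a recurrence, then the compatible values of $1/(f-g)$ form an affine space. There we also state Theorem \ref{core}, which implies Theorem \ref{main}(ii). Theorem \ref{sthm} is deduced from it in section \ref{somoscon}, and its proof occupies section \ref{mono}. Two summation formulae are given in an appendix.

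\section{Continued fractions at a moving point}\label{cfs}

Fix a covering $\cal C$ as above, with deck group $\Gamma$, and let $\cK$ be its field of meromorphic functions. We regard these as functions of $t$, with a prime for $\rd/\rd t$. The fixed field of $\Gamma$ is $\C(t)$, and the functions $f^\gamma$, $\gamma\in\Gamma$, are the \emph{conjugates} of $f$. Let $\cT\subset\Gamma$ be the set of local monodromies at the ramification points over finite values of $t$. Its elements have finite order, it is closed under conjugation, and it generates $\Gamma$. We say that $\tau$ \emph{moves} $f$ if $f^\tau\neq f$.

Expanding in powers of $x-t$ gives the Wronskian formula
\begin{equation}\label{wr}
\mathrm{Wr}(1,t,\ldots,t^{n-1},f,tf,\ldots,t^{n-1}f)=\pm\,\Delta_n\prod_{k=0}^{2n-1}k!\,.
\end{equation}
Hence, if $f\in\cK$ is not rational, all the $\Delta_n$ are non-zero elements of $\cK$. With $X=1/(x-t)$ there is then a J-fraction \cite{wall}
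\begin{equation}\label{jf}
\frac{f(x)-f(t)}{f'(t)}=\cfrac{1}{X-b_1-\cfrac{a_1}{X-b_2-\cfrac{a_2}{X-b_3-\cdots}}},
\qquad a_n=\frac{\Delta_{n+1}\Delta_{n-1}}{\Delta_n^2}.
\end{equation}
Here $b_1=f''/(2f')$, and $6a_1$ is the Schwarzian derivative of $f$. In the notation of \cite{hone}, $a_n=d_{n+1}$ and $b_n=-v_n$. We write $w_n=1/(X-b_n-a_nw_{n+1})$ for the tails of (\ref{jf}).

Call $f\in\cK$ a \emph{Riccati function} if it satisfies an equation (\ref{ric}). A \emph{pencil} is a set $N(\C\cup\{\infty\})\subset\cK\cup\{\infty\}$, where $N\in PGL_2(\cK)$. The next lemma is classical \cite{aut}.

\begin{lem}\label{pencil}
The following are equivalent: $f$ is a Riccati function; any four distinct conjugates of $f$ have constant cross-ratio; the conjugates of $f$ lie in a pencil.
\end{lem}
\begin{proof}
The last two conditions are plainly equivalent, and four solutions of a Riccati equation have constant cross-ratio. If $f$ has at most two conjugates, then $f'\in\C(t)+\C(t)f$. If it has at least three and they lie in a pencil, then this pencil is $\Gamma$-stable. It is the solution set of a unique Riccati equation over $\cK$, whose coefficients are therefore rational.
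\end{proof}

\begin{exa}
The four conjugates of $\sqrt t+\sqrt{t-1}$ have cross-ratio $t/(t-1)$, so this function falls under Theorem \ref{main}(ii). So does any function of degree $d\geq4$ with group $S_d$, such as a root of $f^4-f=t$, because a constant cross-ratio $\chi$ would have to satisfy $\chi=1-\chi=1/\chi$.
\end{exa}

The Galois group of an algebraic Riccati function of degree at least three acts faithfully on a pencil, by constant M\"obius transformations. Also, if $f$ is defined over $\bar\Q$, then automorphisms of $\C$ carry a recurrence at one transcendental point to recurrences at uncountably many. Thus Corollary \ref{cor} follows from Theorem \ref{main}. For completeness we include the argument of \cite{lag,mag84}.

\begin{proof}[Proof of Theorem \ref{main}(i)]
Fix any $t$ at which no $\Delta_n$ vanishes. By induction there are polynomials in $X$ such that
$$W\frac{\rd w_n}{\rd X}=P_nw_n^2+Q_nw_n+U_n,$$
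where $W\neq0$ is fixed, $P_{n+1}=a_nU_n$ and $Q_{n+1}=-Q_n-2(X-b_n)U_n$. Put $\mu_n=\max(\deg W-2,\deg P_n,\deg Q_n-1)$. The equation gives $\deg U_n\leq\mu_n$, so $\mu_n$ is non-increasing and eventually equals some $\mu$. Let $\omega$ and $\chi_n$ be the coefficients of $X^{\mu+2}$ in $W$ and of $X^{\mu+1}$ in $Q_n$. For large $n$ they are not both zero, as otherwise $\mu_{n+1}<\mu$, and $\chi_{n+1}=\chi_n+2\omega$. So for large $n$ we have $k\omega+\chi_n\neq0$ for all $k\geq1$, and the equation determines the coefficients of $w_n$ recursively. Hence $a_n,a_{n+1},\ldots$ are fixed rational functions of the boundedly many coefficients of $P_n,Q_n,U_n$. Sufficiently many of them satisfy a fixed polynomial relation, and (\ref{jf}) turns this into (\ref{algrec}).
\end{proof}

\section{Lax pair and nonlinear system}\label{lax}

Consider the lattice
\begin{align}
b_n'&=b_n^2+(2n+1)a_n-(2n-3)a_{n-1},\label{lb}\\
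a_n'&=2a_n\big((n+1)b_{n+1}-(n-1)b_n\big).\label{la}
\end{align}
It is a contracted form of Thiele's algorithm of reciprocal derivatives, whose connection with non-isospectral flows is described in \cite{chm}. Write $\partial$ for the $t$-derivative at fixed $x$, so that $\partial X=X^2$, and let $\beta_n-\beta_{n-1}=b_n$. The Lax pair is
\begin{gather}
R_{n-1}=(X-b_n)R_n-a_nR_{n+1},\label{rec}\\
E_n:=\partial R_n+(nX+\beta_n)R_n-(2n-1)a_nR_{n+1}=0.\label{ode}
\end{gather}
Indeed, differentiating (\ref{rec}) gives the identity
\begin{equation}\label{compat}
E_{n-1}-(X-b_n)E_n+a_nE_{n+1}=-\mathsf b_nR_n-\mathsf a_nR_{n+1},
\end{equation}
where $\mathsf b_n$ and $\mathsf a_n$ denote the left side minus the right side of (\ref{lb}) and (\ref{la}).

For the J-fraction (\ref{jf}), take $R_n=w_1\cdots w_n$, $\beta_n=b_1+\cdots+b_n$ and $a_0=0$. Then $R_n=X^{-n}(1+\beta_nX^{-1}+\cdots)$, so $E_n=O(X^{-n-1})$, and one checks directly that $E_0=E_1=0$. By induction, (\ref{compat}) shows that (\ref{lb}), (\ref{la}) and (\ref{ode}) hold for all $n\geq1$. Summing (\ref{la}) twice then gives
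\begin{equation}\label{beta}
\beta_n=\frac{\Delta_n'}{2n\Delta_n}.
\end{equation}

The lattice is invariant under the reflection $a_n\mapsto a_{-n}$, $b_n\mapsto b_{1-n}$. Its other important feature is that $b_1$ drops out of (\ref{la}) at $n=1$, so it can be changed freely. Suppose that we replace it by
\begin{equation}\label{exit}
b_1=\frac{f''}{2f'}-f'h.
\end{equation}
Then (\ref{lb}) at $n=1$ gives
\begin{equation}\label{a0}
a_0=-f'(h'+f'h^2).
\end{equation}
If $h=1/(f-g)$ with $g\in\cK$ non-rational, then $a_0=-f'g'h^2\neq0$, and (\ref{la}) at $n=0$ gives $b_0=g''/(2g')+g'h$. These formulae are symmetric in $f$ and $g$. Hence the solution continues uniquely to all $n\in\Z$, with
\begin{equation}\label{left}
a_{-n}=a_n(g),\qquad b_{-n}=b_{n+1}(g),\qquad n\geq1.
\end{equation}
This should be compared with the two-sided expansions of hyperelliptic functions in \cite{hone,cl}.

We next describe the relations satisfied by the J-fraction of $f$. A \emph{state} is a triple $(n,a,c)$ in a differential field, with $n$ constant and $a\neq0$, which stands for $a_n=a$ and $b_{n+1}-b_n=c$. By (\ref{la}) it determines $b_{n+1}+b_n=a'/(2a)-nc$. The lattice then defines a step up to the state with index $n+1$, which needs division by $2n+3$, $n+2$ and $a_{n+1}$. It also defines a step down, which needs division by $2n-3$, $n-2$ and $a_{n-1}$. The reflection acts by $(n,a,c)\mapsto(-n,a,-c)$. By the \emph{states of $f$} we mean those given by (\ref{jf}) for $n\geq2$.

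Let $\cD=\cK[n]\{a,c\}$ be the ring of differential polynomials in $a,c$, with $n$ a constant indeterminate. For non-rational $f\in\cK$, define the differential ideal
$$I(f)=\{P\in\cD:\ P\text{ vanishes on the states of $f$ for all large }n\}.$$
Write $I^*$ for the image of an ideal $I$ under the reflection, and call ideals of the form $I(f)$ or $I(f)^*$ \emph{admissible}. Whenever a step is defined, it takes a zero of an admissible ideal to another zero, because composing $P\in I(f)$ with a step and clearing denominators gives an element of $I(f)$. In particular, $I(f)$ vanishes on all the states of $f$.

To pass through the singular step we perturb the index, in the spirit of singularity confinement \cite{grp}. Let $\nu$ be a formal constant and $\Omega\supset\cK$ a differential field. An \emph{arc through $f$} over $\Omega$ is a sequence of states $(n+\nu,a_n,c_n)$, $n\geq2$, with entries in $\Omega[[\nu]]$, which are related by steps and reduce modulo $\nu$ to the states of $f$. Any lift of a single state of $f$, with index $n+\nu$, generates an arc. The arc \emph{satisfies} an admissible ideal $I$ if one of its states, and hence each of them, is a zero of $I$.

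On an arc, (\ref{lb}) determines $a_1\in\Omega[[\nu]]$, and then (\ref{la}) reads
$$2\nu\,b_1=2(2+\nu)b_2-a_1'/a_1.$$
The right-hand side vanishes modulo $\nu$, so $b_1\in\Omega[[\nu]]$. The \emph{exit value} of the arc is the element $h\in\Omega$ for which (\ref{exit}) holds modulo $\nu$. Note that $h$ is a $\C$-affine function of the coefficient of $\nu$ in any one state.

\begin{lem}\label{cross}
Suppose that an arc through $f$ over $\Omega$ satisfies $I$ and has exit value $1/(f-g)$, where $g\in\cK$ is non-rational. Then there is an arc through $g$ over $\Omega$ that satisfies $I^*$ and has exit value $1/(g-f)$. In particular, $I^*\subset I(g)$.
\end{lem}
\begin{proof}
By (\ref{a0}) and (\ref{left}), all further steps down divide only by units of $\Omega[[\nu]]$. So the arc extends to all $n\in\Z$, and all of its states are zeros of $I$. Now apply the reflection and replace $\nu$ by $-\nu$.
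\end{proof}

\section{Branch points and complex values of the index}\label{branch}

In this section we fix $\tau\in\cT$ that moves $f$. After a translation it belongs to a point over $t=0$, with local parameter $\eps=t^{1/\ell}$. Then $\cK\subset\C((\eps))$, and $\tau$ multiplies $\eps$ by $e^{2\pi\ri/\ell}$. Put
$$A_n=16t^2a_n,\qquad B_n=tb_n+\tfrac12,\qquad\theta=t\,\rd/\rd t,$$
so that the lattice becomes
\begin{equation}\label{scaled}
\begin{aligned}
(2n+1)A_n-(2n-3)A_{n-1}&=4+16(\theta B_n-B_n^2),\\
(n+1)B_{n+1}-(n-1)B_n&=\theta A_n/(2A_n).
\end{aligned}
\end{equation}

\begin{lem}\label{lead}
There are $p\in\Z$ and $q\in\Q\setminus\Z$ such that, for large $n$, the series $A_n$, $B_n$ and $t\beta_n$ lie in $\C[[\eps]]$, with constant terms
\begin{equation}\label{A0}
A_n^0=\frac{(n^2-p^2)(n^2-q^2)}{n^2(n^2-\frac14)},\qquad B_n^0=-\frac{pq}{2n(n-1)},
\end{equation}
and $O(n)$, respectively. The orders in $t$ of the non-zero elements of $\C((t))+\C((t))f$ form two classes modulo $\Z$, which differ by $q$.
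\end{lem}
\begin{proof}
Let $V_n$ be the complex span of the $2n$ functions in (\ref{wr}), and let $\Lambda_n$ be the set of orders of its non-zero elements, so $|\Lambda_n|=2n$. Since $\Lambda_{n+1}\supset\Lambda_n\cup(\Lambda_n+1)$, the set $\Lambda_n$ consists of at most two progressions of step one. As $f^\tau\neq f$, it meets two classes modulo $\Z$ once $n$ is large, say $n\geq m$. A two-dimensional space over $\C((t))$ cannot give more than two classes. So for $n\geq m$ the set $\Lambda_n$ consists of progressions with fixed initial terms $\lambda_1,\lambda_2$ and lengths $n+p$, $n-p$. Put $q=p+\lambda_1-\lambda_2$.

Choose a basis of $V_m$ with leading terms $t^\lambda$, $\lambda\in\Lambda_m$, and let $u_1,u_2$ be its members at the tops of the two progressions. Adjoining $t^ju_1,t^ju_2$ for $1\leq j\leq n-m$ gives such a basis of $V_n$. Its determinant relative to the basis in (\ref{wr}) is, up to sign, geometric in $n$. Therefore, for some non-zero constants $\kappa_0,\kappa_1$,
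$$\Delta_n=\pm\kappa_0\kappa_1^n\,\frac{\prod_{\lambda<\lambda'\in\Lambda_n}(\lambda'-\lambda)}{\prod_{k<2n}k!}\;t^{-n^2+n(\lambda_1+\lambda_2)+pq}\,\big(1+O(\eps)\big).$$
Now (\ref{jf}) and (\ref{beta}) give the result up to the sign of $A_n^0$, and the first equation in (\ref{scaled}) fixes this sign.
\end{proof}

Choose an integer $n_0>|p|+|q|+3$ such that Lemma \ref{lead} applies for $n\geq n_0-1$. Let $\cP$ be the ring of holomorphic functions of at most polynomial growth on $\re n>n_0$. We use Carlson's theorem \cite[\S5.81]{titch}: a function that is holomorphic and of exponential type in a closed right half-plane, is $O(e^{c|n|})$ on its boundary with $c<\pi$, and vanishes at the integers there, is identically zero. In particular, an element of $\cP$ is determined by its values at large integers.

\begin{lem}\label{interp}
For any arc through $f$ over $\C((\eps))$, the sequences $a_n,b_n$ with $n>n_0$ are the values of elements of $\cP((\eps))[[\nu]]$. In particular, the coefficients of (\ref{jf}) are the values of elements $a(n),b(n)$ of $\cP((\eps))$.
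\end{lem}
\begin{proof}
Work modulo a fixed power of $\nu$. Choose $M$ so that $A_{n_0-1}$ and $B_{n_0}$ lie in $\C[[\eps]][\nu\eps^{-M}]$. This ring is stable under $\theta$, and $A_n^0\neq0$. So by (\ref{scaled}), with $n+\nu$ in place of $n$, it contains all later $A_n,B_n$.

Argue by induction on the total degree in $\eps$ and $\nu\eps^{-M}$, starting from (\ref{A0}). The coefficient $v(n)$ of a given monomial in $(A_{n-1},B_n)^T$ satisfies
$$v(n+1)-v(n)=C(n)v(n)+\phi(n),$$
where the entries of $\phi$ are in $\cP$ by induction. The matrix $C(n)$ is rational, regular for $\re n\geq n_0$, and $O(1/n)$, with
$$\det(1+C(n))=\frac{(2n-3)(n-1)}{(2n+1)(n+1)}.$$
With the operator $S$ of Lemma \ref{sum} in the appendix, the map $v\mapsto v(N+1)+S(Cv+\phi)$, in which $v(N+1)$ is held at its given value, is a contraction of $\cB_k^2$ if first $k$ and then $N$ are taken large. Its fixed point interpolates the sequence on $\re n>N$, and the difference equation extends it to $\re n>n_0$.
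\end{proof}

By Carlson's theorem, $a(n),b(n)$ satisfy the lattice for complex $n$, and $I(f)$ is the kernel of the resulting map $\cD\to\cP((\eps))$. Thus \emph{$I(f)$ is a prime ideal}. Taking Taylor series at $n=m+\nu$, for an integer $m>n_0$, we obtain an arc through $f$ over $\C((\eps))$ that satisfies $I(f)$. We call it the \emph{canonical arc} at $\tau$.

\begin{propn}\label{harm}
The exit value of the canonical arc is
\begin{equation}\label{htau}
h_\tau(f)=\frac12\left(\frac1{f-f^\tau}+\frac1{f-f^{\tau^{-1}}}\right).
\end{equation}
\end{propn}
\begin{proof}
We interpolate the solutions of the Lax pair, find their monodromy around $x=t$, and compare this with a residue.

\emph{Interpolation.} Put $x=ty$, so that $t\partial=\theta-y\partial_y$ and $tX=1/(y-1)$. The variable $z=(\sqrt y-1)/(\sqrt y+1)$ maps the sector $|\arg y|<2\pi$ onto
$${\cal Z}=\C\setminus\{z\in\R:|z|\geq1\}.$$
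Write $R_n=w_1\cdots w_n=(4tz)^n\psi_n$. Since $R_n$ is an affine function of $f(ty)$ with coefficients in $\cK[X]$, and vanishes to order $n$ at $z=0$, each $\psi_n$ is a Laurent series in $\eps$ with coefficients holomorphic on $\cal Z$. Equation (\ref{rec}) becomes
\begin{equation}\label{psi}
(\psi_{n-1}-\psi_n)-z^2(\psi_n-\psi_{n+1})=-4zB_n\psi_n-z^2(A_n-1)\psi_{n+1},
\end{equation}
so the orders of the $\psi_n$ in $\eps$ are bounded below. We claim that each coefficient $\chi_n(z)$ of $\psi_n$ is interpolated by an element of $\cP$, holomorphically in $z$ and with locally uniform bounds.

Restrict $z$ to a relatively compact domain in $\cal Z$ containing $0$, and use induction on the power of $\eps$. By (\ref{psi}), the difference $\delta_n=\chi_n-\chi_{n+1}$ satisfies $\delta_n-z^2\delta_{n+1}=(V\chi)_n+\phi(n)$. Here $\phi\in\cP$, and $(V\chi)_n$ is a combination of $\chi_{n+1},\chi_{n+2}$ whose coefficients are rational in $n$ and $O(n^{-2})$, by (\ref{A0}). By Lemma \ref{sum}, for large $k$ and $N$ the equation
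$$\chi=\chi_{N+1}(z)-SS_{z^2}(V\chi+\phi)$$
has a solution in $\cB_k$, holomorphic in $z$. At integers $n>N$, its difference from $\chi_n$ satisfies the homogeneous recurrence and vanishes at $n=N+1$. The lowest order Taylor coefficient at $z=0$ of a solution of that recurrence is independent of $n$, so the difference is zero. The recurrence extends $\chi$ to $\re n>n_0$, which proves the claim.

The operator $S$ also interpolates $\beta_n$. By Carlson's theorem, $R=(4tz)^n\psi(n,z)$ then satisfies (\ref{rec}) and (\ref{ode}) for complex $n$, for any branch of $z^n$.

\emph{Monodromy.} From now on take $|\arg y|<\pi$, so $|z|<1$, and use principal powers of $z$. For $\pm\im y>0$ there are further solutions
$$R^\pm=(4t)^nz^{-n}\psi(n,1/z).$$
Replacing $z$ by $1/z$ changes $\arg y$ by $\mp2\pi$. So for integer $n$, $R^\pm$ is obtained from $R$ by replacing $f(x)$ with $f_\pm(x)$, where $f_\pm=f^{\tau^{\mp1}}$. Since $R$ is affine in $f(x)$, it follows that
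\begin{equation}\label{conn}
h_+R^+-h_-R^-=(h_+-h_-)R,\qquad h_\pm=\frac1{f(x)-f_\pm(x)},
\end{equation}
for integer $n$.

For complex $n$, equations (\ref{rec}) and (\ref{ode}) give a linear differential system in $y$ for the coefficients of $(4t)^{-n}R(n)$ and $(4t)^{-n-1}R(n+1)$ up to any given order in $\eps$. It is singular only at $y=0,1,\infty$, so it continues $R^\pm$ across the positive axis. It is block triangular, with diagonal blocks $O(|n|)$ and other entries of polynomial growth. Fix $y_0>1$. At $y_0\pm\ri\delta$ we have $\arg z=O(\delta)$. Gronwall's inequality therefore bounds each coefficient of $(4t)^{-n}R^\pm$ at $y_0$ by a polynomial in $|n|$ times $\exp(c_1\re n+c_2\delta|n|)$, with $c_1,c_2$ independent of $\delta$. For small $\delta$ Carlson's theorem applies, and so (\ref{conn}) holds on $y>1$ for complex $n$.

On $0<y<1$ we have $z<0$, and the same argument applies with powers of $-z$ in place of powers of $z$. For $\pm\im y>0$ this change multiplies $R^\pm$ by $e^{\pm\pi\ri n}$ and $R$ by $e^{\mp\pi\ri n}$. Thus the continuations of $h_+R^+$ into the lower half-plane, through $y>1$ and through $0<y<1$, are respectively
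$$h_-R^-+(h_+-h_-)R\qquad\text{and}\qquad e^{-2\pi\ri n}h_-R^-+(h_+-h_-)R.$$
In other words, a positive loop around $y=1$ adds to $R^+$ the solution
\begin{equation}\label{var}
(e^{-2\pi\ri n}-1)\,\frac{h_-}{h_+}\,R^-.
\end{equation}

\emph{The residue.} Put $n=m+\nu$ and work modulo $\nu^2$. We drop the factor $(4t)^\nu$, which only adds $\nu/t$ to every $\beta_n$. Use (\ref{rec}) along the canonical arc to continue $R^+$ down to the indices $1+\nu$ and $\nu$, and call the results $R_1,R_0$. By (\ref{compat}), equation (\ref{ode}) persists, so
\begin{align*}
\partial R_0&=-(\nu X+\beta_0)R_0+(2\nu-1)a_0R_1,\\
\partial R_1&=\big(\nu X-\beta_1-(2\nu+1)b_1\big)R_1-(2\nu+1)R_0.
\end{align*}
Let $h=h(t)$ be the exit value. Modulo $\nu$ we have (\ref{exit}), (\ref{a0}), $\beta_1=f''/(2f')$, $\beta_0=f'h$, and
$$R_1=\frac{f_+(x)-f(t)}{f'(t)},\qquad R_0=1+f'hR_1.$$
Hence $R_0-f'hR_1=1+\nu Y$, where
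$$\partial Y=-X\big(1+2h(t)(f_+(x)-f(t))\big)+(\text{terms holomorphic at }y=1).$$
The same combination formed from $R^-$ is also $1$ modulo $\nu$. So (\ref{var}) shows that $Y+(h_-/h_+)\log(y-1)$ is single-valued near $y=1$. On the coefficient of $\eps^j$, the operator $t\partial$ acts as $-y^{1+j/\ell}\partial_y\,y^{-j/\ell}$, which cannot turn a single-valued function into one with a simple pole at $y=1$. As $\partial\log(y-1)=-yX$, comparison of residues gives $h_-/h_+=2h/h_+-1$ at $x=t$. This is (\ref{htau}).
\end{proof}

\begin{exa}
For $f=t^\alpha$ with $\alpha\in\Q\setminus\Z$, the interpolation is
$$a(n)=\frac{n^2-\alpha^2}{4(4n^2-1)t^2},\qquad b(n)=-\frac1{2t}.$$
Then (\ref{exit}) gives $h=1/(2f)$, in agreement with (\ref{htau}). Thus $g=-f$, which need not be a conjugate of $f$. At a square root branch point of any function, on the other hand, (\ref{htau}) gives simply $g=f^\tau$.
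\end{exa}

\begin{propn}\label{mix}
Suppose that an arc through $f$ over $\C((\eps))$ satisfies an admissible ideal $I$ and has exit value $h$. Then for each $\lambda\in\C$ there is such an arc with exit value $(1-\lambda)h+\lambda h_\tau(f)$.
\end{propn}
\begin{proof}
Interpolate the arc by Lemma \ref{interp}. By Carlson's theorem, the interpolated state, with index $n+\nu$, is a zero of $I$. Substituting $n=m+\lambda\eta$ and $\nu=(1-\lambda)\eta$ gives a zero of $I$ with index $m+\eta$ that lifts a state of $f$. Its coefficient of $\eta$ is the corresponding affine combination of the first order terms of the given arc and the canonical arc.
\end{proof}

\section{Recurrences and finite dimension}\label{fin}

Any non-rational $f\in\cK$ is moved by some $\tau\in\cT$, so $I(f)$ is prime. Define $\dim f$ to be the transcendence degree of $\cD/I(f)$ over $\cK[n]$.

\begin{propn}\label{finite}
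If $(\Delta_n(t))$ satisfies an algebraic recurrence for uncountably many $t$, then $\dim f<\infty$.
\end{propn}
\begin{proof}
For uncountably many of these $t$, the order, degree and starting index of (\ref{algrec}) are the same. The existence of $P$ is then expressed by the vanishing of certain minors. These are meromorphic on $\cal C$, so they vanish identically, and (\ref{algrec}) holds with coefficients in $\cK$. Impose it on four consecutive disjoint blocks of $r+1$ determinants. Apart from finitely many values of $n$, this confines $n$ and these $4r+4$ determinants to a variety of dimension at most $4r+1$. So the $4r+2$ consecutive $a_j$ formed from them satisfy a fixed polynomial relation over $\cK$.

Now work in the fraction field of $\cP((\eps))$, on which the shift $n\mapsto n+1$ is injective. Take a relation $Q=0$ over $\cK(n)$ between $a(n),\ldots,a(n+M)$, with $M$ minimal and then with minimal degree. Then $a(n+M)$ is algebraic over the field generated by the earlier terms, and $\partial Q/\partial a(n+M)\neq0$. Differentiating $Q=0$ and using (\ref{la}) expresses $b(n+M+1)$ rationally in terms of the $a(n+j),b(n+j)$ with $0\leq j\leq M$. Shifting both relations shows that the $a(n+j),b(n+j)$ with $j\geq0$ generate a field of finite transcendence degree $d_0$ over $\cK(n)$. By the lattice equations, this field contains the first $k$ derivatives of the state with index $n+k$, for every $k$. Hence $\dim f\leq d_0$.
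\end{proof}

Theorem \ref{main}(ii) is therefore a consequence of the following result, which is proved in section \ref{mono}.

\begin{thm}\label{core}
If $f\in\cK$ is non-rational and $\dim f<\infty$, then $f$ is a Riccati function.
\end{thm}

Let $H(f)$ be the set of those $h\in\cK$ that are exit values of arcs through $f$ satisfying $I(f)$, and put
$$G(f)=\{f-1/h:\ h\in H(f)\}\subset\cK\cup\{\infty\}.$$
Clearly $G(f^\gamma)=G(f)^\gamma$ for $\gamma\in\Gamma$. By Proposition \ref{harm}, $h_\tau(f)\in H(f)$ whenever $\tau$ moves $f$. Finite dimension allows us to combine the information from different branch points.

\begin{propn}\label{affine}
Suppose that $\dim f<\infty$.
\begin{itemize}
\item[(a)] $H(f)$ is an affine subspace of $\cK$ over $\C$.
\item[(b)] There is a finite-dimensional complex subspace $T(f)\subset\cK$ with the following property. If $F_\eta\in\cK(\eta)$ satisfies $F_0=f$, and $I(F_\eta)\supset I(f)$ for infinitely many $\eta\in\C$, then $\rd F_\eta/\rd\eta|_{\eta=0}\in T(f)$.
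\end{itemize}
\end{propn}
\begin{proof}
In $\cD/I(f)$, each of $a,c$ satisfies an algebraic differential equation over $\cK[n]$. Inverting the separants of the minimal such equations gives a finitely generated $\cK[n]$-algebra. By generic smoothness, there is then an $s\notin I(f)$ for which the differential ring $\cA=(\cD/I(f))[1/s]$ is smooth and of finite type over $\cK[n]$. Choose a state of $f$, with index $m$, at which $s\neq0$. It defines a differential homomorphism $\varphi_0:\cA\to\cK$. Arcs satisfying $I(f)$ are the same as differential lifts $\cA\to\Omega[[\nu]]$ of $\varphi_0$ with $n\mapsto m+\nu$.

The $\cK[n]$-derivations $\xi:\cA\to\Omega$ at $\varphi_0$ form a finite-dimensional space over $\Omega$. It carries the operator $(\nabla\xi)(u)=\xi(u)'-\xi(u')$, which in a basis is a first order linear differential system.

(a) Let $\varphi_1,\varphi_2$ be two arcs and let $\lambda\in\C$. By amalgamation of differential fields \cite{marker}, we may suppose that both are defined over one differentially closed field $\Omega$, so that $\nabla$ is surjective. Then $(1-\lambda)\varphi_1+\lambda\varphi_2$ is a differential homomorphism modulo $\nu^2$. By smoothness, a differential homomorphism modulo $\nu^k$ lifts to a $\cK[n]$-algebra homomorphism modulo $\nu^{k+1}$. The failure of this lift to commute with differentiation is $\nu^k$ times a derivation. Adding $\nu^k\xi$ to the lift changes that derivation by $\nabla\xi$, so it can be removed. By induction we obtain an arc, and its exit value is the required affine combination.

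(b) Each state of $F_\eta$ is rational in $\eta$ and regular at $\eta=0$. It is a zero of $I(f)$ for infinitely many $\eta$, hence identically. So the first variation of the state with index $m$ is a $\cK$-valued solution of $\nabla\xi=0$, and these form a finite-dimensional complex space. This variation depends linearly on $\dot F=\rd F_\eta/\rd\eta|_{\eta=0}$. If it vanishes, then so does the variation of the Schwarzian $6a_1$, and this is a third order linear differential equation for $\dot F$. Hence $\dot F$ lies in a fixed finite-dimensional space.
\end{proof}

\section{The Somos connection}\label{somoscon}

We now deduce Theorem \ref{sthm} from Theorem \ref{core}. The point is that a Somos recurrence can be run backwards, which leaves no freedom in the exit value.

\begin{proof}[Proof of Theorem \ref{sthm}]
As in Proposition \ref{finite}, we get a relation (\ref{somos}) with $\alpha_j\in\cK$, and $\dim f<\infty$. We may assume that $\alpha_0\neq0$, and then $k\geq2$. Divide by the product with $j=\lfloor k/2\rfloor$. For $j<\lfloor k/2\rfloor$, the $j$th product becomes a monomial in $a_{n+j+1},\ldots,a_{n+k-j-1}$, of degree one in $a_{n+j+1}$. So the relation expresses $a_{n+1}$ in terms of later coefficients.

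This relation holds along any arc satisfying $I(f)$, down to and including the coefficient $a_0$. Hence the quantity (\ref{a0}) is the same for all $h\in H(f)$. It is not constant on any line $h+\lambda u$, so by Proposition \ref{affine}(a) the set $H(f)$ is a single point.

Next let $\tau$ move $f$. The lowest order terms in $\eps$ give a non-trivial linear relation, with complex coefficients, between the same monomials in the rational functions $A^0_{n+i}$. Let $j$ be the least index that occurs in it; necessarily $j<\lfloor k/2\rfloor$. If $q\notin\frac12+\Z$, then by (\ref{A0}) the $j$th term has a pole at $n+j+1=\frac12$ and no other term does. This is impossible, so $q\in\frac12+\Z$.

Suppose that $f$ has at least three conjugates. By Theorem \ref{core} they lie in a $\Gamma$-stable pencil, on which $\tau$ acts as a M\"obius transformation of finite order. Let $g_1,g_2$ be its fixed points. Then $\tau$ multiplies $(f-g_1)/(f-g_2)$ by a root of unity $\zeta\neq1$, where a factor is omitted if $g_i=\infty$. The last statement of Lemma \ref{lead} gives $\zeta=-1$. Thus $f^\tau=f^{\tau^{-1}}$, and $f^\tau\in G(f)$ by (\ref{htau}). So every $\tau$ that moves $f$ sends it to the same conjugate $g$. By conjugation, every $\tau$ that moves $g$ sends it to the same function, which must be $f$. Hence $\{f,g\}$ is $\Gamma$-stable, a contradiction.
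\end{proof}

\section{Monodromy and the Riccati equation}\label{mono}

It remains to prove Theorem \ref{core}. Suppose that it is false, and call a counterexample \emph{minimal} if its dimension is as small as possible. Two remarks will be used repeatedly; ``almost all'' means all but finitely many.

First, if $F_\eta\in\cK(\eta)$ and $F_0$ is not a Riccati function, then by Lemma \ref{pencil} the same is true of $F_\eta$ for almost all $\eta$. Likewise, a given $\tau$ that moves $F_0$ moves almost all $F_\eta$. Second, let $f$ be minimal, and let $g$ be a non-Riccati function such that $I(g)$ contains $I(f)$ or $I(f)^*$. Then $g$ is minimal and the inclusion is an equality, because these are prime ideals whose quotients have the same finite transcendence degree.

\begin{lem}\label{point}
If $f$ is minimal, then $H(f)$ is a single point.
\end{lem}
\begin{proof}
By Propositions \ref{harm} and \ref{affine}(a), $H(f)=h+U$ for a complex vector space $U$. Suppose that $0\neq u\in U$. The functions $g_\eta=f-\eta/(u+\eta h)$ lie in $G(f)$ for $\eta\neq0$, so Lemma \ref{cross} gives $I(g_\eta)\supset I(f)^*$ for almost all $\eta$. Setting $\eta=0$ in each state shows that $I(f)^*\subset I(f)$, and hence $I(f)^*=I(f)$. By Proposition \ref{affine}(b), $1/u\in T(f)$. If $u_1,u_2\in U$ were linearly independent, the functions $1/(u_1+\lambda u_2)$ would span an infinite-dimensional space. So $U=\C u$, and $L=G(f)\cup\{f\}$ is the pencil given by
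$$N(z)=f-\frac1{h+zu},\qquad N(\infty)=f.$$
We will show that $L^\tau=L$ for all $\tau\in\cT$, which contradicts Lemma \ref{pencil}. This is clear if $\tau$ fixes $f$, so suppose that it moves $f$.

Put $M_\pm=N^{-1}N^{\tau^{\pm1}}\in PGL_2(\cK)$. The points $M_\pm(\infty)$ are finite, and the condition $h_\tau(f)\in H(f)$ says that
\begin{equation}\label{mid}
M_+(\infty)+M_-(\infty)\in\C.
\end{equation}
For almost all $z\in\C$, the function $g=N(z)$ is minimal and moved by $\tau$, with $I(g)=I(f)^*$. By Lemma \ref{cross} we have $1/(g-f)\in H(g)$. By Proposition \ref{affine}(a), $G(g)$ then contains
\begin{equation}\label{Feta}
F_\eta=g-\left(\frac{1-\eta}{g-f}+\eta\,h_\tau(g)\right)^{-1}
\end{equation}
for all $\eta\in\C$. Here $F_0=f$, and $I(F_\eta)\supset I(f)$ for almost all $\eta$. So $T(f)$ contains
$$\frac{\rd F_\eta}{\rd\eta}\Big|_{\eta=0}=(g-f)^2h_\tau(g)-(g-f)=\frac{\rho(z)}{2u},$$
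where
$$\rho(z)=\frac1{z-M_+(z)}+\frac1{z-M_-(z)}\in\cK(z).$$
Thus almost all values of $\rho$ lie in a complex subspace of $\cK$ with a finite basis $\phi_i$. Evaluating at suitable points of $\cal C$ and using Cramer's rule gives $\rho=\sum_i\phi_i\rho_i$ with $\rho_i\in\C(z)$. Therefore \emph{all the poles of $\rho$ are constants}.

Write a bar for the action of $\tau^{-1}$, so that $M_-=\bar M_+^{-1}$. Since $\rho\sim2/z$ at infinity, $\rho$ has a pole. This is a constant fixed point of one of $M_\pm$, hence of both, and we translate $z$ so that it is $0$. Let $w\in\cK$ be the other fixed point of $M_+$, possibly equal to $0$, and let $v=M_+(\infty)\neq0$. Then $M_+(z)=vz/(z+v-w)$, $M_-(\infty)=\bar w-\bar v$, and
$$z\rho(z)=2+\frac v{z-w}+\frac{\bar w-\bar v}{z-\bar w}.$$
If $w$ were not constant, the two poles would cancel, so $\bar w=w$ and $v-\bar v+w=0$. Summing over the powers of $\tau$ would give $w=0$, which is absurd. So $w$ is constant. By (\ref{mid}), $v-\bar v$ is constant too, and the same summation shows that it vanishes. Hence $M_+$ is fixed by $\tau$, so $N^{\tau^j}=NM_+^j$ and $M_+$ has finite order. A M\"obius transformation of finite order with constant fixed points is constant. Thus $L^\tau=L$.
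\end{proof}

From now on let $f$ be minimal, with $G(f)=\{g\}$. Every $\tau$ that fixes $f$ also fixes $g$. If $\tau$ moves $f$, then $h_\tau(f)=1/(f-g)$, which says that the M\"obius involution with fixed points $f,g$ exchanges $f^\tau$ and $f^{\tau^{-1}}$. Such a $\tau$ must move $g$. Otherwise a M\"obius transformation with $\tau$-invariant coefficients would reduce us to the case $g=\infty$, where $f^\tau+f^{\tau^{-1}}=2f$; as $\tau$ has finite order, this forces $f^\tau=f$. In particular, $g$ is a non-rational element of $\cK$.

\begin{lem}\label{mutual}
If $\tau$ moves $f$, then $h_\tau(g)=1/(g-f)$.
\end{lem}
\begin{proof}
Lemma \ref{cross}, applied to the canonical arc at $\tau$, gives an arc through $g$ over $\C((\eps))$ that satisfies $I(f)^*$ and has exit value $1/(g-f)$. By Proposition \ref{mix} there are such arcs with exit values $1/(g-F_\eta)$, where $F_\eta$ is defined by (\ref{Feta}). Apply Lemma \ref{cross} again. For almost all $\eta$, the function $F_\eta$ is minimal and moved by $\tau$, with $I(F_\eta)=I(f)$ and $g\in G(F_\eta)$. Lemma \ref{point} then gives
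$$h_\tau(F_\eta)=\frac1{F_\eta-g}$$
as rational functions of $\eta$. If the assertion were false, we would have $F_\infty=g$. The left-hand side would then be finite at $\eta=\infty$, and the right-hand side would have a pole there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{core}]
Let $\Pi$ be the $2\times2$ matrix over $\cK$ with eigenvalues $1,-1$ and eigenvectors $(f,1)^T$, $(g,1)^T$. It represents the involution above. By Lemma \ref{mutual} and the preceding discussion, $\Pi^\tau=\Pi\,\Pi^{\tau^{-1}}\Pi$ for every $\tau\in\cT$. As $\cT$ is closed under conjugation, the same holds for every conjugate $P$ of $\Pi$. In terms of the form $\langle P,Q\rangle=\frac12\mathrm{tr}\,PQ$ on traceless matrices, we have $\langle P,P\rangle=1$ and
\begin{equation}\label{link}
P^\tau+P^{\tau^{-1}}=2\kappa P,\qquad\kappa=\langle P,P^{\tau^{-1}}\rangle=\langle P,P^\tau\rangle.
\end{equation}
The last equality shows that $\kappa=\kappa(P,\tau)$ is fixed by $\tau$. It is then an eigenvalue of $\frac12(\tau+\tau^{-1})$, so it is constant. If $\kappa=\pm1$, then $P^\tau=\pm P$.

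If all the $\kappa$ were $\pm1$, then $f$ would have at most two conjugates. So choose $P,\tau$ with $\kappa\neq\pm1$, and with $\kappa\neq0$ if possible. Let $e_1=P,e_2$ be an orthonormal basis of the complex span $V$ of $P,P^\tau$, and put $e_3=\ri e_1e_2$. The complex span $\mathfrak s$ of the orthonormal triple $e_1,e_2,e_3$ equals $N\,\mathfrak{sl}_2(\C)\,N^{-1}$ for some $N\in GL_2(\cK)$. We claim that each $\sigma\in\cT$ preserves $\mathfrak s$. It is enough to show that $e_1^\sigma,e_2^\sigma\in\mathfrak s$.

Suppose first that $\kappa\neq0$. Then $P^{\tau^{-1}},P,P^\tau$ span three distinct lines in $V$, and (\ref{link}) holds for each of them with $\sigma$ in place of $\tau$. So $\sigma+\sigma^{-1}$ acts on $V$ as a scalar $2\kappa'$. The quadratic form $\langle Q,Q^\sigma\rangle-\kappa'\langle Q,Q\rangle$ vanishes on these three lines, and hence on $V$. Therefore
$$e_1^\sigma=\kappa'e_1+ue_2+ve_3,\qquad e_2^\sigma=-ue_1+\kappa'e_2+we_3$$
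for some $u,v,w\in\cK$. Orthonormality gives $vw=0$ and $v^2=w^2$. So $v=w=0$, and $u^2=1-\kappa'^2$ is constant.

In the remaining case, every $\kappa$ is $0$ or $\pm1$, and we can take $e_2=P^\tau$. If $e_1^\sigma=\pm e_1$, then $e_2^\sigma=\kappa'e_2+we_3$, where $\kappa'$ and $w^2=1-\kappa'^2$ are constant. The same holds with $e_1,e_2$ interchanged. Otherwise $\langle e_i,e_i^\sigma\rangle=0$ for $i=1,2$, and $\sigma^2=-1$ on $V$ by (\ref{link}). Since $e_1^\sigma,e_2^\sigma$ are orthogonal, one of them has no $e_3$ component, say $e_1^\sigma=\pm e_2$. Then $e_2^\sigma=\mp e_1$. This proves the claim.

Thus $\mathfrak s$ is $\Gamma$-stable, and it contains all the conjugates of $\Pi$. The conjugates of $f$ therefore lie in the pencil defined by $N$. By Lemma \ref{pencil}, $f$ is a Riccati function, contrary to assumption.
\end{proof}

\appendix
\section{Appendix: Summation in a half-plane}

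For integers $N\geq1$ and $k\geq0$, let $\cB_k$ be the Banach space of holomorphic functions $\phi$ on $\re n>N$ with finite norm $\sup|n|^{-k}|\phi(n)|$. The formulae below go back to Lindel\"of and N\"orlund \cite{lind,nor}; we record the bounds needed in section \ref{branch}.

\begin{lem}\label{sum}
\begin{itemize}
\item[(a)] For $\zeta\in\C\setminus[1,\infty)$ there is an operator $S_\zeta$ on $\cB_k$ such that $\chi=S_\zeta\phi$ satisfies $\chi(n)-\zeta\chi(n+1)=\phi(n)$. It is holomorphic in $\zeta$, and its norm is bounded uniformly in $N$ and locally uniformly in $\zeta$.
\item[(b)] For $k\geq2$ there is an operator $S:\cB_{k-1}\to\cB_k$ such that $\chi=S\phi$ satisfies $\chi(n+1)-\chi(n)=\phi(n)$ and $\chi(N+1)=0$. Moreover, $\limsup_{N\to\infty}\|S\|\leq\sqrt{2\pi/(k-1)}$.
\end{itemize}
\end{lem}
\begin{proof}
(a) For $|\zeta|<1$ take $\sum_{m\geq0}\zeta^m\phi(n+m)$, and for $\zeta\notin[0,\infty)$ take
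$$\phi(n)-\frac1{2\ri}\int_{1/2-\ri\infty}^{1/2+\ri\infty}\frac{(-\zeta)^m\,\phi(n+m)}{\sin\pi m}\,\rd m.$$
By the residue theorem, the two expressions agree where both are defined. The bound follows from $|n+m|\leq|n|(1+|m|)$.

(b) Let $\Phi(n)=\int_N^n\phi$. A point $w$ on the segment from $N$ to $n$ satisfies $|w|^2\leq|n|^2-|n-w|^2$, so comparison with a Gaussian integral gives
$$|\Phi(n)|\leq\sqrt{\frac\pi{2(k-1)}}\;|n|^k\,\|\phi\|.$$
Put
$$\chi_0(n)=-\phi(n)+\frac1{2\pi\ri}\int_{1/2-\ri\infty}^{1/2+\ri\infty}\Phi(n+m)\left(\frac\pi{\sin\pi m}\right)^2\rd m.$$
Moving the contour across $m=1$ shows that $\chi_0(n+1)-\chi_0(n)=\phi(n)$. On the line $m=\frac12+\ri s$ the kernel is the probability density $\frac\pi2\cosh^{-2}\pi s$. Hence $S\phi=\chi_0-\chi_0(N+1)$ has the stated properties.
\end{proof}

\end{document}
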